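\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\bar{z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ft}{\tfrac12}
\newcommand{\fs}{\tfrac1{16}}
\newcommand{\Is}{\mathrm{IS}}
\newcommand{\GCor}{\mathrm{GCor}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bP}{\boldsymbol{\Psi}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Main Theorem}

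\begin{document}

\begin{center}
{\Large\bf Code conformal field theory and framed algebra: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
Moriwaki proved that code conformal field theories and framed algebras form equivalent categories. We give a short proof from the representation theory of the Virasoro algebra of central charge $\frac12$. In a suitable basis, the two orderings of a product of intertwining operators are $(x-y)^sg$ and $(y-x)^sg$ for one elementary function $g$. The main axiom of a framed algebra then becomes a scalar relation, and locality is read off from a closed formula. The scalar relation also reduces Moriwaki's construction of framed algebras from codes to a computation in dimension six.

\bigskip
\begin{center}{\large\bf Introduction}\end{center}
\medskip

The moonshine vertex operator algebra (VOA) contains $48$ commuting copies of the Virasoro VOA $L(\frac12,0)$ \cite{DMZ}. This observation led to the theory of framed VOAs and their binary codes \cite{DGH,Mi}, which Moriwaki \cite{Mo1} extended to non-chiral theories. A full VOA in which $l$ holomorphic and $r$ anti-holomorphic copies of $L(\frac12,0)$ are conformally embedded is called an {\it $(l,r)$-framed full VOA}, or a {\it code conformal field theory}. Its lowest weight vectors form a finite-dimensional non-associative algebra, and Moriwaki axiomatized these algebras as {\it framed algebras}. Our aim is a simpler proof of his main result (Theorems \ref{correspondence} and \ref{equivalence} below).

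\begin{mainthm}[Moriwaki]
For all $l,r\geq0$, taking the lowest weight space is an equivalence from the category of $(l,r)$-framed full VOAs to the category of $(l,r)$-framed algebras.
\end{mainthm}

The examples in \cite{Mo1} come from an explicit algebra $S_G$ attached to a binary code $G$. As an application, we also shorten the verification of its axioms (Theorem \ref{construction}).

\begin{mainthm}[Moriwaki]
If a code $G\subset\Z_2^r$ contains the all-one word, then $S_G$ is a simple $(r,r)$-framed algebra.
\end{mainthm}

The deformations studied in the last part of \cite{Mo1} are an application of \cite{Mo2}, and we do not revisit them.

\medskip
\begin{center}{0.1. \bf What makes the proof short?}\end{center}

The proof in \cite{Mo1} solves eight differential equations, computes the blocks with a vacuum entry separately, and continues each block along a path to find its connection matrix. It then transports these matrices to descendants, proves independence of the multi-index blocks by induction on $l+r$, and removes the monodromy along generators of $\pi_1(\C\setminus\{0,1\})$.

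We replace the tables of blocks and their monodromy by one statement, Proposition \ref{common}. It says that, for arbitrary input vectors and in a suitable basis, the two orderings of a block are
\[
(x-y)^sg(x,y)\qquad\text{and}\qquad(y-x)^sg(x,y),
\]
with the same function $g$, which has at worst a pole at $x=y$. The reason is that the differential equation can be written with the single derivation $\pa_x+\pa_y$, for which $x-y$ is a constant.

In this basis, the main axiom of a framed algebra says that exchanging two arguments of a triple product multiplies it by a scalar $\pm e^{\pi is}$. Exchanging them twice shows that the terms with $s\notin\Z$ vanish. What remains is one closed formula for the correlation function, which displays its expansions at $0$, $1$ and $\infty$. For the converse we evaluate at a point, where the multi-index blocks are tensor products of independent linear functionals.

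\medskip
\begin{center}{0.2. \bf Relation to earlier work.}\end{center}

There is also a categorical route to the theorem. Kong \cite{Ko} identified the full field algebras of \cite{HK} with commutative algebras of trivial twist in a braided tensor category; see \cite{HKL} for the chiral case. Moriwaki \cite{Mo3} recently determined this category for $L(\frac12,0)$ from its conformal blocks. That route needs the tensor product theory of VOA modules and a comparison of two axiom systems, in addition to the blocks. We use none of it. Beyond the standard calculus of vertex operators \cite{FHL}, our input is Theorem \ref{input}, which is also the starting point of \cite{Mo1}.

Several ingredients are borrowed. The differential equation and the Ward identities come from \cite{BPZ}. Feingold, Ries and Weiner \cite[\S4]{FRW} reduced that equation uniformly to a hypergeometric one; our identity \eqref{indicial} and the number $N$ of Section \ref{sec_primary} occur there. That braiding is diagonal in the third channel is a principle of Moore and Seiberg \cite{MS}. The two reductions in Section \ref{sec_full} are those of \cite{Mo1,Mo2}, and we include their proofs. In Section \ref{sec_code}, the six-dimensional algebra is modelled on the order and disorder fields of \cite{KC}, and the use of a super tensor power follows Miyamoto's code VOAs \cite{Mi}.

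\medskip
Section \ref{sec_pre} fixes notation. Section \ref{sec_full} reduces the problem to locality, Section \ref{sec_block} treats the conformal blocks, and Section \ref{sec_framed} identifies locality with the main axiom. Section \ref{sec_code} concerns $S_G$ and is not needed for Main Theorem 1. Morphisms are handled in the Appendix.

\section{Notations and quoted results}\label{sec_pre}

This section sets up the function spaces of \cite{Mo1,Mo2} and states what we need about the Virasoro algebra.

\subsection{Correlators}
We write $\uz$ for the pair $(z,\z)$, and $V^\vee$ for the graded dual of $V$. A series $\sum c_{\al,\be}z^\al\z^\be$ with real exponents is {\it admissible} if its exponents are bounded below, satisfy $\al-\be\in\Z$, and only finitely many have $\al+\be$ below any given bound.

Let $\mathcal F$ be the space of real analytic functions on $\C\setminus\{0,1\}$ that are given near each of $0,1,\infty$ by an absolutely convergent admissible series in a local coordinate. Such a series is unique. Let $\GCor$ be the span of the functions $x^\al\bar x^\be f(y/x)$ with $f\in\mathcal F$ and $\al-\be\in\Z$. The three series of $f$ define the expansions of such a function in $|x|>|y|$, in $|y|>|x-y|$ and in $|y|>|x|$.

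\subsection{Virasoro modules and intertwining operators}
Put $\Is=\{0,\ft,\fs\}$. Let $L(h)$ be the irreducible Virasoro module of central charge $\frac12$ with lowest weight vector $\ket h$, and let $\bra h\in L(h)^\vee$ be the dual vector. The fusion rule is the commutative set-valued product
\[
0\star h=\{h\},\qquad \ft\star\ft=\{0\},\qquad \ft\star\fs=\{\fs\},\qquad \fs\star\fs=\{0,\ft\}.
\]
An intertwining operator $I$ among modules of the VOA $L(0)$ satisfies $I(L_{-1}a,z)=\pa_zI(a,z)$ and, for $v\in L(0)$ and $m,n\in\Z$,
\begin{multline}\label{borcherds}
\sum_{j\geq0}\binom mj z^{m-j}I(v(n+j)a,z)\\
=\sum_{j\geq0}\binom nj\Bigl((-z)^jv(m+n-j)I(a,z)-(-z)^{n-j}I(a,z)v(m+j)\Bigr).
\end{multline}

\begin{thm}[\cite{DMZ}; see also {\cite[Theorem 2.3]{DGH}, \cite[\S3]{FRW}}]\label{input}\
\begin{enumerate}
\item Every $L(0)^{\otimes n}$-module is a direct sum of modules $L(h_1)\otimes\dots\otimes L(h_n)$ with $h_j\in\Is$.
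\item The intertwining operators of type $\binom{L(h)}{L(h_1)\,L(h_2)}$ form a space of dimension one if $h\in h_1\star h_2$, and zero otherwise. A non-zero one has $\bra hI(\ket{h_1},z)\ket{h_2}\neq0$.
\end{enumerate}
\end{thm}

As in \cite{Mo1}, we choose the generator $I^h_{h_1,h_2}$ for which this matrix element is $\kappa z^{h-h_1-h_2}$. Here $\kappa=1/\sqrt2$ if $(h,h_1,h_2)$ is a permutation of $(\ft,\fs,\fs)$, and $\kappa=1$ otherwise. In particular, $I^h_{0,h}$ is the module action and $I^h_{h,0}(a,z)\one=e^{zL_{-1}}a$.

For $\la\in\Is^{l+r}$ put $L(\la)=\bigotimes_jL(\la_j)$, and extend $\star$ coordinatewise. Let $I^\la_{\la^1,\la^2}(-,\uz)$ be the tensor product of the chosen generators, taken in the variable $z$ for $j\leq l$ and $\z$ for $j>l$. For $\la\in\R^{l+r}$ we set
\[
l(\la)=\sum_{j\leq l}\la_j,\qquad r(\la)=\sum_{j>l}\la_j,\qquad s(\la)=l(\la)-r(\la).
\]

\section{Framed full vertex operator algebra and locality}\label{sec_full}

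Here we describe a framed full VOA by a product on its lowest weight space. We then show that locality is the only remaining constraint on that product.

\subsection{Definition}
A {\it full vertex algebra} is an $\R^2$-graded space $F$ with a vector $\one\in F_{0,0}$ and a vertex operator $Y(a,\uz)$, linear in $a\in F$, subject to these axioms.
\begin{enumerate}
\item[FV1)] Each series $Y(a,\uz)b$ is admissible.
\item[FV2)] $F_{h,\bar h}=0$ if $h-\bar h\notin\Z$.
\item[FV3)] $Y(a,\uz)\one$ lies in $F[[z,\z]]$ and has constant term $a$.
\item[FV4)] $Y(\one,\uz)=\mathrm{id}$.
\item[FV5)] For $u\in F^\vee$ and $a,b,c\in F$, the series
\[
\langle u,Y(a,\ux)Y(b,\uy)c\rangle,\quad\langle u,Y(b,\uy)Y(a,\ux)c\rangle,\quad\langle u,Y(Y(a,\uz)b,\uy)c\rangle
\]
are the expansions of one $\mu\in\GCor$ in $|x|>|y|$, in $|y|>|x|$ and in $|y|>|z|$, where $z=x-y$.
\item[FV6)] For $a\in F_{h,\bar h}$, the coefficient of $z^\al\z^\be$ in $Y(a,\uz)$ has degree $(h+\al,\bar h+\be)$.
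\end{enumerate}
By {\it locality} we mean (FV5) for the first two series only.

Define $D,\bar D$ by $Y(a,\uz)\one=a+zDa+\z\bar Da+\cdots$. A {\it full VOA} also has Virasoro vectors $\omega\in F_{2,0}\cap\ker\bar D$ and $\bar\omega\in F_{0,2}\cap\ker D$, such that $L_{-1}=D$, $\bar L_{-1}=\bar D$, and $L_0,\bar L_0$ give the grading. Moreover $F_{0,0}=\C\one$, the weights are bounded below, and $\bigoplus_{h+\bar h\leq R}F_{h,\bar h}$ is finite-dimensional for each $R$. An {\it $(l,r)$-framed full VOA} is a full VOA with an embedding $\iota:L(0)^{\otimes l}\otimes\overline{L(0)}^{\otimes r}\to F$ that preserves $\omega$ and $\bar\omega$. The bar means that $z$ is replaced by $\z$.

\subsection{Lowest weight space}
Let $S=\bigoplus_{\la\in\Is^{l+r}}S_\la$ be finite-dimensional, with a bilinear product and an element $1\neq0$. Write $a\cdot_\la b$ for the component of $a\cdot b$ in $S_\la$. We call $S$ {\it preframed} if the following hold.
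\begin{enumerate}
\item[FA1)] $S_\la=0$ if $s(\la)\notin\Z$.
\item[FA2)] $S_0=\C1$, and $1$ is a two-sided unit.
\item[FA3)] $S_{\la^1}\cdot S_{\la^2}\subset\bigoplus_{\la\in\la^1\star\la^2}S_\la$.
\end{enumerate}
For such an $S$ put $F_S=\bigoplus_\la L(\la)\otimes S_\la$ and
\begin{equation}\label{induced}
Y(v_1\otimes a_1,\uz)\,v_2\otimes a_2=\sum_{\la\in\la^1\star\la^2}I^\la_{\la^1,\la^2}(v_1,\uz)v_2\otimes(a_1\cdot_\la a_2)\qquad(a_j\in S_{\la^j}).
\end{equation}
Then (FA1) gives (FV1) and (FV2), while (FA2) gives (FV3), (FV4) and the embedding $\iota$. The conditions on the grading hold in each tensor factor. So $F_S$ satisfies every requirement for a framed full VOA, except possibly (FV5).

\begin{prop}\label{lowest}
Every $(l,r)$-framed full VOA $F$ is isomorphic to $F_S$ for a preframed algebra $S$, whose underlying space is the lowest weight space of $F$.
\end{prop}

\begin{proof}
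Let $v$ belong to one of the holomorphic copies of $L(0)$. Since $Y(v,\uz)\one$ is free of $\z$, axiom (FV5) for $(v,\one,c)$ shows that $Y(v,\uz)$ is free of $\z$. Hence the function $\mu$ of any triple $(v,a,c)$ is holomorphic in $x$ on an open set, and therefore everywhere. For fixed $y$, its three expansions are its Laurent series at $x=\infty,0,y$. The residue theorem for $x^m(x-y)^n\mu\,dx$ now gives \eqref{borcherds} with $Y$ in place of $I$. The anti-holomorphic copies behave in the same way, with $\z$ for $z$.

Taking $a$ in one of the copies, we see that the $l+r$ copies define commuting module structures on $F$. By Theorem \ref{input}(1), $F=\bigoplus_\la L(\la)\otimes S_\la$. Each $S_\la$ lies in one weight space, so it is finite-dimensional.

Fix $a_1\in S_{\la^1}$, $a_2\in S_{\la^2}$ and $\phi\in S_\la^*$. The value of $\langle u\otimes\phi,Y(v_1\otimes a_1,\uz)v_2\otimes a_2\rangle$ at $z=\z=1$ is a linear functional on
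\[
\bigotimes_j\bigl(L(\la_j)^\vee\otimes L(\la^1_j)\otimes L(\la^2_j)\bigr).
\]
With all factors but one held fixed, it satisfies \eqref{borcherds} at $z=1$. Restoring the powers of $z$ from the weights turns it into an intertwining operator. By Theorem \ref{input}(2), applied in each factor, the functional vanishes unless $\la\in\la^1\star\la^2$, and then it is a multiple of the one given by $I^\la_{\la^1,\la^2}$. Define $\phi(a_1\cdot_\la a_2)$ to be this multiple.

By (FV6), $Y$ is determined by its value at $1$, so \eqref{induced} and (FA3) hold. Axiom (FA1) follows from (FV2). Axiom (FA2) follows from (FV3), (FV4) and $F_{0,0}=\C\one$.
\end{proof}

\subsection{Locality axiom}
\begin{lem}\label{locality}
If $S$ is preframed and $F_S$ satisfies locality, then $F_S$ satisfies {\rm(FV5)}.
\end{lem}

\begin{proof}
Put $E(y)=\exp(yD+\bar y\bar D)$. The properties of intertwining operators give $Y(b,\uy)\one=E(y)b$ and $E(y)Y(a,\uz)=Y(a,\uz+\uy)E(y)$. Note that $u\circ E(y)$ is a polynomial in $y,\bar y$ for $u\in F^\vee$.

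For $c=\one$, locality equates $\langle u,E(y)Y(a,\ux-\uy)b\rangle$ and $\langle u,E(x)Y(b,\uy-\ux)a\rangle$ as functions; both are finite sums. At $y=0$ we obtain $Y(a,\ux)b=E(x)Y(b,-\ux)a$. Consequently
\begin{align*}
\langle u,E(y)Y(a,\uz)Y(c,-\uy)b\rangle&=\langle u,Y(a,\uz+\uy)Y(b,\uy)c\rangle,\\
\langle u,E(y)Y(c,-\uy)Y(a,\uz)b\rangle&=\langle u,Y(Y(a,\uz)b,\uy)c\rangle.
\end{align*}
By locality for $(a,c,b)$, the left sides are the expansions in $|z|>|y|$ and $|y|>|z|$ of one real analytic function on the connected set $zy(z+y)\neq0$. Let $\mu$ be the function given by locality for $(a,b,c)$. The first line shows that our function is $\mu(z+y,y)$ for small $y/z$, and hence everywhere. The second line then gives the third expansion in (FV5).
\end{proof}

\section{Conformal block in the diagonal basis}\label{sec_block}

This section deals with a single copy of the Virasoro algebra. We state the key proposition, prove it in Sections \ref{sec_primary} and \ref{sec_desc}, and draw its consequences in Section \ref{sec_conn}.

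Fix $h_0,\dots,h_3\in\Is$. The intermediate states in the three channels are
\[
A=(h_0\star h_1)\cap(h_2\star h_3),\quad A'=(h_0\star h_2)\cap(h_1\star h_3),\quad K=(h_0\star h_3)\cap(h_1\star h_2).
\]
These sets have the same size, and we assume that they are non-empty. If all $h_j=\fs$, they equal $\{0,\ft\}$, and we put $H_{k,h}=(-1)^{4kh}$. Otherwise they are singletons, and we put $H_{k,h}=1$. Thus $H/\sqrt{\#K}$ is an orthogonal matrix. Set
\[
s_k=k-h_1-h_2,\qquad
\eta=\begin{cases}-1&\text{if }\{h_1,h_2\}=\{h_0,h_3\}=\{\ft,\fs\},\\ \phantom{-}1&\text{otherwise.}\end{cases}
\]
Let $W=L(h_0)^\vee\otimes L(h_1)\otimes L(h_2)\otimes L(h_3)$. The {\it conformal blocks} of $w=u\otimes a\otimes b\otimes c\in W$ are the formal series
\[
C^h(w)=\langle u,I^{h_0}_{h_1,h}(a,x)I^h_{h_2,h_3}(b,y)c\rangle,\qquad
\tilde C^{h'}(w)=\langle u,I^{h_0}_{h_2,h'}(b,y)I^{h'}_{h_1,h_3}(a,x)c\rangle
\]
for $h\in A$ and $h'\in A'$. For $k\in K$ put
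\[
\Psi_k=\sum_{h\in A}H_{k,h}C^h,\qquad\tilde\Psi_k=\eta\sum_{h'\in A'}H_{k,h'}\tilde C^{h'}.
\]
Let $\mathcal O$ be the span of the functions $x^py^q(\sqrt x+\sqrt y)^e(x-y)^m$ of distinct $x,y>0$, where $p,q,e\in\R$ and $m\in\Z$.

\begin{prop}\label{common}
For $k\in K$ and $w\in W$ there is $g_k(w)\in\mathcal O$ such that
\begin{equation}\label{eq_common}
\Psi_k(w)=(x-y)^{s_k}g_k(w),\qquad\tilde\Psi_k(w)=(y-x)^{s_k}g_k(w),
\end{equation}
where the right sides are expanded in $x>y$ and in $y>x$ respectively.
\end{prop}

An element of $\mathcal O$ is determined by either expansion, so $g_k(w)$ is linear in $w$.

\subsection{Lowest weight vectors}\label{sec_primary}
We first treat $w_0=\bra{h_0}\otimes\ket{h_1}\otimes\ket{h_2}\otimes\ket{h_3}$. Its blocks are homogeneous of degree $d=h_0-h_1-h_2-h_3$. Put $\pa=\pa_x+\pa_y$.

If $h_3=0$, then $L_{-1}\ket{h_3}=0$, so $\pa$ kills both blocks. They are therefore $\kappa(x-y)^d$ and $\kappa(y-x)^d$ with the same $\kappa$. Since $s_k=d$, this is \eqref{eq_common}.

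Let $h_3\neq0$ and $\tau=\frac23(2h_3+1)$. The vector $(L_{-1}^2-\tau L_{-2})\ket{h_3}$ is killed by $L_1$ and $L_2$, so it is zero. Commute $L_{-1}$ and $L_{-2}$ to the left by
\[
[L_m,I(\ket h,x)]=\bigl(x^{m+1}\pa_x+(m+1)hx^m\bigr)I(\ket h,x).
\]
We find that $\pa^2+\tau(x^{-1}\pa_x+y^{-1}\pa_y-h_1x^{-2}-h_2y^{-2})$ kills every block of $w_0$, in either order. On series of degree $d$ we have $y\pa_x+x\pa_y=(x+y)\pa-d$, so the equation becomes
\begin{equation}\label{bpz}
xy\,\pa^2\Psi+\tau(x+y)\,\pa\Psi=\tau\Bigl(d+h_1\frac yx+h_2\frac xy\Bigr)\Psi.
\end{equation}

We need one numerical fact. If $j\in\Is$ and $j'\in j\star h_3$, then $\rho=j'-j-h_3$ satisfies
\begin{equation}\label{indicial}
\rho(\rho-1+\tau)=\tau j,
\end{equation}
and the other root $1-\tau-\rho$ is not congruent to $\rho$ modulo $\Z$. Indeed, apart from $j=\rho=0$, the possibilities for $(\tau,j,\rho)$ are
\[
(\tfrac43,\ft,-1),\quad(\tfrac43,\fs,-\ft),\quad(\tfrac34,\ft,-\ft),\quad(\tfrac34,\fs,-\tfrac18),\quad(\tfrac34,\fs,\tfrac38).
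\]
For $j=h_2$, \eqref{indicial} is the indicial equation of \eqref{bpz} at $y=0$. Hence a formal solution of degree $d$ whose exponents of $y$ lie in $A-h_2-h_3+\Z_{\geq0}$ is determined by its coefficients of $y^{h-h_2-h_3}$, $h\in A$. The same holds at $x=0$.

Now take $h=\min A$ and $h'=\min A'$, and put
\begin{gather*}
p=h'-h_1-h_3,\qquad q=h-h_2-h_3,\qquad\ell=(2q+\tau)x+(2p+\tau)y,\\
N=d-s_k-p-q=h_0+h_1+h_2+h_3-h-h'-k.
\end{gather*}
Substitute $x^py^q(x-y)^{s_k}P$ or $x^py^q(y-x)^{s_k}P$ into \eqref{bpz}, with $P$ homogeneous of degree $N$. Because $\pa(x-y)=0$, both give the same equation. By \eqref{indicial} for $p$ and $q$, it is
\begin{equation}\label{reduced}
xy\,\pa^2P+\ell\,\pa P=\bigl(\tau(d-p-q)-2pq\bigr)P=N(N-1+\pa\ell)P.
\end{equation}
To check the second equality, note that $e=N+p+q$ equals $1-\frac32\tau-\rho$ for $\rho=k-h_0-h_3$. So \eqref{indicial} for $j=h_0$ reads $e(e-1+2\tau)=\tau(d+h_1+h_2)$. Expand the left side and use \eqref{indicial} for $p$ and $q$ again.

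Equation \eqref{reduced} is solved by inspection.
\begin{itemize}
\item If some $h_j=0$, then $N=0$ and $P=1$.
\item If two $h_j$ are $\ft$ and two are $\fs$, then $N=1$ and $P=\ell$.
\item If all $h_j=\ft$, then $N=2$, $\ell=-\frac23(x+y)$ and $P=x^2-xy+y^2$.
\item If all $h_j=\fs$, then $N=\frac14-k$, and the equation is $(\sqrt{xy}\,\pa)^2P=N^2P$. It is solved by $P=(\sqrt x+\sqrt y)^{2N}$.
\end{itemize}
In every case $P(1,0)$ and $P(0,1)$ are non-zero. It remains to match leading coefficients.

In the last case, $P$ is symmetric and $P(1,y)=1+\frac12(-1)^{2k}\sqrt y+\cdots$. The blocks with intermediate states $0$ and $\frac12$ have leading coefficients $1$ and $\frac12$. So \eqref{eq_common} holds with $g_k(w_0)=x^py^qP$.

In the other cases, let $\ga,\ga'$ be the leading coefficients of $C^h(w_0)$ and $\tilde C^{h'}(w_0)$. A multiple of $x^py^qP$ serves as $g_k(w_0)$ provided that
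\[
\eta\ga'/\ga=P(0,1)/P(1,0).
\]
If some $h_j=0$ or if $h_1=h_2$, both sides are $1$. Otherwise $\eta=-1$, and by symmetry we may assume $h_2=h_3$. Then $\ga=1$, $\ga'=\frac12$, and $\ell$ is a multiple of $2x-y$, so both sides are $-\frac12$. This proves Proposition \ref{common} for $w_0$.

\subsection{General vectors}\label{sec_desc}
Fix $k$, and let $\mathcal M$ be the space of pairs of expansions $\bigl((x-y)^{s_k}g,(y-x)^{s_k}g\bigr)$ with $g\in\mathcal O$. It is stable under $x^{\pm1}$, $y^{\pm1}$ and $(x-y)^{-1}$, the last being expanded as appropriate in each component. It is also stable under $\pa_x$ and $\pa_y$, since $(x-y)^{s_k}$ and $(y-x)^{s_k}$ have the same logarithmic derivatives.

Put $\bP=(\Psi_k,\tilde\Psi_k)$. We show that $\bP(u,a,b,c)\in\mathcal M$ by induction on the sum of the four weights. Applying $L_{-1}$ to $a$ or $b$ amounts to $\pa_x$ or $\pa_y$. The commutator formula, which is \eqref{borcherds} with $n=0$, gives
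\begin{multline}\label{ward1}
\bP(u\circ L_m,a,b,c)-\bP(u,a,b,L_mc)\\
=\sum_{j\geq-1}\binom{m+1}{j+1}\bigl(x^{m-j}\bP(u,L_ja,b,c)+y^{m-j}\bP(u,a,L_jb,c)\bigr).
\end{multline}
This is the inductive step for $u\circ L_m$ when $m>0$, and for $L_mc$ when $m<0$.

Next, \eqref{borcherds} gives $I(L_{-2}a,x)=T^-(x)I(a,x)+I(a,x)T^+(x)$, where $T^-(x)=\sum_{j\leq-2}L_jx^{-j-2}$ and $T^+(x)=\sum_{j\geq-1}L_jx^{-j-2}$. The commutators $[T^+(x),I(b,y)]$ and $[I(b,y),T^-(x)]$ are the two expansions of $\sum_{j\geq-1}(x-y)^{-j-2}I(L_jb,y)$. So in both components
\begin{multline}\label{ward2}
\bP(u,L_{-2}a,b,c)=\bP(u\circ T^-(x),a,b,c)\\
+\sum_{j\geq-1}\bigl((x-y)^{-j-2}\bP(u,a,L_jb,c)+x^{-j-2}\bP(u,a,b,L_jc)\bigr).
\end{multline}
The right side is a finite sum of terms of smaller total weight. A symmetric formula handles $L_{-2}b$. Since $L_{-1}$ and $L_{-2}$ generate all $L_m$ with $m<0$, the induction is complete, and Proposition \ref{common} is proved.\qed

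\subsection{Connection matrix}\label{sec_conn}
Set $x=1$ and $y=z=e^\zeta$, and let $\Sigma$ be the strip $|\mathrm{Im}\,\zeta|<2\pi$. On $\Sigma$, the function $1+e^{\zeta/2}$ avoids $(-\infty,0]$. Hence every $g\in\mathcal O$ is meromorphic on $\Sigma$, with its only possible pole at $\zeta=0$. Its two expansions are binomial series, and they converge absolutely to it for $\mathrm{Re}\,\zeta<0$ and $\mathrm{Re}\,\zeta>0$.

For non-real $z$ we use principal branches, so that
\begin{equation}\label{phase}
(1-z)^s=e^{\pi is}(z-1)^s\qquad(\mathrm{Im}\,z<0).
\end{equation}
On the lower half-plane, therefore, $\Psi_k=e^{\pi is_k}\tilde\Psi_k$. Equivalently $C^h=\sum_{h'}B^{h,h'}\tilde C^{h'}$, where
\begin{equation}\label{connection}
B^{h,h'}=\frac\eta{\#K}\sum_{k\in K}H_{k,h}\,e^{\pi is_k}H_{k,h'}.
\end{equation}

\begin{rem}\label{values}
These are the connection matrices listed in \cite[\S3.3]{Mo1}. Formula \eqref{connection} gives $1$ if $h_1h_2=0$, gives $-1$ if $h_1=h_2=\ft$, and gives $-i\eta$ if $\{h_1,h_2\}=\{\ft,\fs\}$. For $h_1=h_2=\fs$ it gives $e^{-\pi i/8}$ times $1$, $i$ or $\frac12\left(\begin{smallmatrix}1+i&1-i\\1-i&1+i\end{smallmatrix}\right)$, according as $h_0=h_3\neq\fs$, $h_0\neq h_3$ or $h_0=h_3=\fs$.
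\end{rem}

\begin{lem}\label{independent}
For $z_0\notin\R$, the functionals $w\mapsto g_k(w)(1,z_0)$, $k\in K$, are linearly independent on $W$.
\end{lem}

\begin{proof}
They are non-zero multiples of the values at $z_0$ of the holomorphic functions $\Psi_k(w)=(1-z)^{s_k}g_k(w)$. Applying $L_{-1}$ to $b$ differentiates these functions. A relation at $z_0$ for all $w$ is thus a relation among the functions $\Psi_k(w_0)$, and so among the series $C^h(w_0)$. These series have distinct leading exponents.
\end{proof}

\section{Framed algebra}\label{sec_framed}

We recall the last axiom of a framed algebra, put it in scalar form, and show that it is equivalent to locality.

\subsection{Definition and scalar form}
For $\la^0,\dots,\la^3\in\Is^{l+r}$, define $A,A',K,H$ and $\eta$ as products over the $l+r$ coordinates. Define $B^{\la,\la'}$ as the product of the numbers \eqref{connection}, with the last $r$ factors complex conjugated. An {\it $(l,r)$-framed algebra} \cite{Mo1} is a preframed algebra with the following property.
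\begin{enumerate}
\item[FA4)] For all $\la^0,\dots,\la^3$, all $a_j\in S_{\la^j}$ and all $\la'\in A'$,
\[
a_2\cdot_{\la^0}(a_1\cdot_{\la'}a_3)=\sum_{\la\in A}B^{\la,\la'}a_1\cdot_{\la^0}(a_2\cdot_\la a_3).
\]
\end{enumerate}
For $\nu\in K$, let $l_\nu,r_\nu,s_\nu$ be the values of $l,r,s$ at $\nu-\la^1-\la^2$. Suppressing $\la^0$, we put
\[
[a_1,a_2,a_3]_\nu=\sum_{\la\in A}H_{\nu,\la}\,a_1\cdot_{\la^0}(a_2\cdot_\la a_3).
\]
As $H$ and $\eta$ are real, \eqref{connection} holds for multi-indices as well. By the orthogonality of $H$, axiom (FA4) is equivalent to
\begin{equation}\label{scalar}
[a_2,a_1,a_3]_\nu=\eta\,e^{\pi is_\nu}[a_1,a_2,a_3]_\nu\qquad(\nu\in K).
\end{equation}

\subsection{Framed algebra and locality}
\begin{thm}\label{correspondence}
A preframed algebra $S$ is a framed algebra if and only if $F_S$ is a framed full VOA.
\end{thm}

\begin{proof}
By Lemma \ref{locality}, we must show that \eqref{scalar} is equivalent to locality. Take homogeneous vectors $u\otimes\phi\in L(\la^0)^\vee\otimes S_{\la^0}^*$ and $v_j\otimes a_j\in L(\la^j)\otimes S_{\la^j}$ for $j=1,2,3$. We may assume $K\neq\emptyset$, since otherwise both series in the locality axiom vanish.

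The two series are homogeneous of the same bidegree $(\al,\be)$, and $\al-\be\in\Z$. Let $\Phi$ and $\tilde\Phi$ be their specializations at $x=1$, $y=z$, multiplied by $\#K$. These are admissible in $z$ and $1/z$ respectively. Locality says exactly that they are the expansions at $0$ and $\infty$ of one $f\in\mathcal F$.

Regard $w=u\otimes v_1\otimes v_2\otimes v_3$ as an element of a tensor product of $l+r$ spaces of type $W$. Define $g_\nu$ linearly by
\[
g_\nu(w_1\otimes\dots\otimes w_{l+r})=\prod_{j\leq l}g_{\nu_j}(w_j)(1,z)\prod_{j>l}g_{\nu_j}(w_j)(1,\z).
\]
Then \eqref{induced}, the orthogonality of $H$ and Proposition \ref{common} give
\begin{equation}\label{closed}
\begin{aligned}
\Phi&=\sum_{\nu\in K}c_\nu\,(1-z)^{l_\nu}(1-\z)^{r_\nu}g_\nu(w),&\quad c_\nu&=\phi([a_1,a_2,a_3]_\nu),\\
\tilde\Phi&=\sum_{\nu\in K}\tilde c_\nu\,(z-1)^{l_\nu}(\z-1)^{r_\nu}g_\nu(w),&\quad\tilde c_\nu&=\eta\,\phi([a_2,a_1,a_3]_\nu).
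\end{aligned}
\end{equation}
In this notation, \eqref{scalar} says that $\tilde c_\nu=e^{\pi is_\nu}c_\nu$ for every $\phi$.

Suppose that locality holds. Both sums in \eqref{closed} are real analytic on the lower half-plane. One agrees with $f$ near $0$ and the other near $\infty$, so they are equal. By \eqref{phase} and its complex conjugate,
\[
\sum_{\nu\in K}(\tilde c_\nu-e^{\pi is_\nu}c_\nu)\,(z-1)^{l_\nu}(\z-1)^{r_\nu}g_\nu(w)=0\qquad\text{for all }w.
\]
Evaluate at $z=-i$. The $g_\nu$ become tensor products of the functionals of Lemma \ref{independent}, so they are linearly independent. This gives \eqref{scalar}.

Conversely, suppose that \eqref{scalar} holds. The data $K,\eta,s_\nu$ are symmetric in $\la^1$ and $\la^2$, so using \eqref{scalar} twice gives $c_\nu=e^{2\pi is_\nu}c_\nu$. Only terms with $s_\nu\in\Z$ survive in \eqref{closed}, and for them $\tilde c_\nu=(-1)^{s_\nu}c_\nu$. Both sums are therefore the same function
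\begin{equation}\label{correlator}
f=\sum_{s_\nu\in\Z}c_\nu\,|1-z|^{2r_\nu}(1-z)^{s_\nu}g_\nu(w),\qquad z=e^\zeta,
\end{equation}
where $|\cdot|$ is the usual modulus. By Section \ref{sec_conn}, $f$ is real analytic on $\Sigma\setminus\{0\}$. The series $\Phi$ converges absolutely to it for $\mathrm{Re}\,\zeta<0$, and $\tilde\Phi$ does so for $\mathrm{Re}\,\zeta>0$.

Since $\Phi$ is admissible, $f(\zeta+2\pi i)=f(\zeta)$ on the left half of the strip $-2\pi<\mathrm{Im}\,\zeta<0$, and hence on all of that strip. So $f$ is a function of $z\in\C\setminus\{0,1\}$. It has an admissible expansion at $z=1$ by \eqref{correlator}, because the factors of $g_\nu(w)$ are meromorphic there in $z$ or in $\z$. Thus $f\in\mathcal F$, and locality holds.
\end{proof}

\section{Code conformal field theory}\label{sec_code}

In this section $l=r$, and $G\subset\Z_2^r$ is a code containing the all-one word. We embed $S_G$ in a tensor power of a six-dimensional algebra, and check \eqref{scalar} one coordinate at a time.

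\subsection{The algebra $S_G$}
We recall the definition from \cite[\S5]{Mo1}. Words in $\Z_2^{r+r}$ are multiplied coordinatewise, and $d_\perp$ is the complement of $d$. The integer $|\al|$ is the weight of the left half of $\al$ minus that of the right half. Put $D_G=\{(g,g)\mid g\in G\}$ and $C_G=D_G^\perp$. The twisted group algebra $\C[\hat C_G]$ has a basis $\{e_\al\}$ with
\begin{equation}\label{cocycle}
e_\al e_\be=\pm e_{\al+\be},\qquad e_\al^2=(-1)^{|\al|/2},\qquad e_\al e_\be=(-1)^{|\al\be|}e_\be e_\al.
\end{equation}
The first sign is $+$ when $\al$ and $\be$ are diagonal, that is, of the form $(g,g)$ with $g\in\Z_2^r$.

Let $\Delta^d$ be the group of diagonal words supported in $d$, let $\C t_d$ be its trivial module, and let $\delta_d=\sum_{\ga\in\Delta^d}e_\ga$. Then $S_G=\bigoplus_{d\in D_G}\C[\hat C_G]\otimes_{\C[\Delta^d]}\C t_d$, with product
\begin{equation}\label{product}
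(e_\al t_d)\cdot(e_\be t_{d'})=(-1)^{|dd'_\perp\al\be|+|dd'\be|}\,i^{|d\be|}\,e_\al\delta_{dd'}e_\be\,t_{d+d'}.
\end{equation}
The weight of $e_\al t_d$ is $\fs$ on the support of $d$, is $\ft$ on the support of $d_\perp\al$, and is $0$ elsewhere.

\subsection{A six-dimensional algebra}
Let $\Cl$ be generated by anticommuting odd elements $\psi,\bar\psi$ with $\psi^2=1$ and $\bar\psi^2=-1$. Put $\theta=\psi\bar\psi$, and name the basis $1,\psi,\bar\psi,\theta$ as $e_{00},e_{10},e_{01},e_{11}$. Then
\begin{equation}\label{clifford}
e_\al e_\be=(-1)^{|\al||\be|+|\al\be|}e_\be e_\al,\qquad|\al+\be|=|\al|+|\be|-2|\al\be|.
\end{equation}
Let $M$ be the $\Cl$-module generated by an even vector $t$ with $\theta t=t$. It has the basis $m_0=t$, $m_1=\psi t=\bar\psi t$.

Put $T=\Cl\oplus M$, where $e_\al$ has weight $\al/2$ and $M$ has weight $(\fs,\fs)$. We identify the weight $\al/2$ with the word $\al$. Write $p(a)\in\{0,1\}$ for the parity of $a$, and let $d(a)$ be $0$ on $\Cl$ and $1$ on $M$. Formula \eqref{product} with $r=1$ defines a product on $T$. Namely, $\Cl$ acts by left multiplication, and for homogeneous $m\in M$
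\begin{equation}\label{Tproduct}
m\cdot e_\be=(-1)^{p(m)|\be|}i^{|\be|}e_\be m,\qquad(e_\al t)\cdot(e_\be t)=i^{-|\be|}e_\al(1+\theta)e_\be.
\end{equation}
The last expression is well defined, since it does not change when $e_\al$ or $e_\be$ is multiplied on the right by $\theta$. From \eqref{clifford} and \eqref{Tproduct} we obtain
\begin{equation}\label{Trules}
m\cdot(e_\al m')=(-1)^{p(m')|\al|}i^{-|\al|}(m\cdot m')e_\al,\qquad m_u\cdot m_v=i^{-v}\psi^{u+v}\bigl(1+(-1)^v\theta\bigr).
\end{equation}

\begin{lem}\label{local}
Let $a,b,c$ be basis vectors of $T$, and put $\chi(a,b)=(-1)^{p(a)(p(b)+d(b))}$. For all $\la^0$ and $\nu$,
\[
[b,a,c]_\nu=\chi(a,b)\,\eta\,e^{\pi is_\nu}[a,b,c]_\nu.
\]
\end{lem}

\begin{proof}
If $a=e_\al$ and $b=e_\be$, then $\eta=1$ and $s_\nu=-|\al\be|$, so the claim is \eqref{clifford}.

Let $a=e_\al$ and $b\in M$. Exactly one of $\la^0,\la^3$ is a word, say $\ga$. Then $\eta=(-1)^{|\al\ga|}$ and $s_\nu=-|\al|/2$. The claims for $(a,b)$ and for $(b,a)$ both read
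\[
b\cdot_{\la^0}(a\cdot c)=(-1)^{p(a)p(b)+|\al\ga|}\,i^{|\al|}\,a\cdot_{\la^0}(b\cdot c).
\]
For $c=e_\ga$ this follows from the first formula of \eqref{Tproduct}. For $c\in M$, apply the first formula of \eqref{Trules}. Then move $e_\al$ to the left past the component of $b\cdot c$ of weight $\al+\ga$, which has parity $p(b)+p(c)$.

Finally let $a=m_u$ and $b=m_v$, so that $\eta=1$ and $s_\nu=|\nu|/2$. We have
\[
b\cdot_\nu a=\chi(a,b)\,i^{|\nu|}\,a\cdot_\nu b.
\]
This is trivial for $u=v$, and otherwise follows from $m_0\cdot m_1=-i\psi+i\bar\psi$ and $m_1\cdot m_0=\psi+\bar\psi$. So it suffices to show that
\[
[a,b,c]_\nu=2^{d(c)}(a\cdot_\nu b)\,c.
\]
For $c\in\Cl$, combine the first formulas of \eqref{Tproduct} and \eqref{Trules}. For $c=m_w$, let $j\in\{0,1\}$ be congruent to $v+w$. Then
\[
b\cdot c=i^{-w}\bigl(\psi^j+(-1)^w\psi^j\theta\bigr),\quad a\cdot\psi^j=(-1)^{uj}i^j\psi^ja,\quad a\cdot(\psi^j\theta)=(-1)^{u+j}a\cdot\psi^j.
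\]
As $H_{\nu,\la}=(-1)^{|\nu\la|}$, we get
\[
[a,b,c]_\nu=i^{j-w}(-1)^{(u+\nu_1)j}\bigl(1+(-1)^{u+v+|\nu|}\bigr)\psi^ja.
\]
Both this and $a\cdot_\nu b$ vanish unless $\nu_1+\nu_2\equiv u+v$. In that case, since $i^{j-w}=i^{-v}(-1)^{vj}$, the right side is $2i^{-v}(-1)^{\nu_2j}\psi^ja=2(a\cdot_\nu b)c$.
\end{proof}

\subsection{Tensor power}
\begin{thm}\label{construction}
$S_G$ is a simple $(r,r)$-framed algebra.
\end{thm}

\begin{proof}
Give $T^{\otimes r}$ the super tensor product
\[
\Bigl(\bigotimes_ja_j\Bigr)\cdot\Bigl(\bigotimes_jb_j\Bigr)=(-1)^{\sum_{j>k}p(a_j)p(b_k)}\bigotimes_j(a_j\cdot b_j).
\]
The even monomials of $\Cl^{\otimes r}$ satisfy \eqref{cocycle}. Choose a basis of $C_G$ that contains the $r$ diagonal words with two non-zero entries, and send its elements $e_\al$ to the corresponding monomials. This embeds $\C[\hat C_G]$ in $\Cl^{\otimes r}$, and takes $\delta_{(g,g)}$ to $\prod_{g_j=1}(1+\theta_j)$. The scalar in \eqref{product} is a product over the $r$ coordinates. Hence $S_G$ is the subalgebra of $T^{\otimes r}$ spanned by the basis tensors $a=\bigotimes a_j$ with
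\[
d(a)=(d(a_j))_j\in G,\qquad p(a)=(p(a_j))_j\in G^\perp.
\]

Axioms (FA2) and (FA3) hold coordinatewise. For such a tensor $a$, of weight $\la$, we have $2s(\la)\equiv\sum_jp(a_j)(1+d(a_j))\equiv0\pmod2$, because $G$ contains $d(a)$ and the all-one word. This is (FA1).

The bracket $[a,b,c]_\nu$ of basis tensors is the tensor product of the brackets in $T$, up to a sign. Exchanging $a$ and $b$ changes that sign by $(-1)^{\sum_{j\neq k}p(a_j)p(b_k)}$. By Lemma \ref{local}, equation \eqref{scalar} holds up to $-1$ raised to the power
\[
\Bigl(\sum_jp(a_j)\Bigr)\Bigl(\sum_kp(b_k)\Bigr)+\sum_jp(a_j)d(b_j).
\]
This is even, since $p(a)$ is orthogonal to the all-one word and to $d(b)$. So (FA4) holds.

By \eqref{Trules}, two basis tensors satisfy $b\cdot_0a\neq0$ exactly when $a=b$. Every non-zero graded ideal therefore contains $1$, which means that $S_G$ is simple.
\end{proof}

\section{Appendix}

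It remains to compare morphisms. Let $g\in\mathfrak S_l\times\mathfrak S_r$ act by permuting coordinates. A morphism of framed full VOAs is a pair $(\varphi,g)$, where $\varphi:F\to F'$ preserves the grading, $\one$ and $Y$, and $\varphi\circ\iota=\iota'\circ g$. A morphism of framed algebras is a pair $(f,g)$, where $f:S\to S'$ is a unital algebra homomorphism with $f(S_\la)\subset S'_{g\la}$.

\begin{rem}
In \cite{Mo1} the last inclusion is printed as an equality. The inclusion must be meant, because $\iota$ is itself a morphism. Equality singles out the surjective morphisms on both sides.
\end{rem}

\begin{thm}\label{equivalence}
The functor $S\mapsto F_S$ is an equivalence from $(l,r)$-framed algebras to $(l,r)$-framed full VOAs. Taking the lowest weight space is a quasi-inverse.
\end{thm}

\begin{proof}
By Proposition \ref{lowest} and Theorem \ref{correspondence}, the $F_S$ with $S$ framed are, up to isomorphism, exactly the framed full VOAs. The construction commutes with permutations of coordinates, so it is enough to match the morphisms with $g=1$.

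A morphism $\varphi:F_S\to F_{S'}$ with $g=1$ is a map of $L(0)^{\otimes(l+r)}$-modules. By Schur's lemma, the module maps are the maps $\bigoplus_\la\mathrm{id}\otimes f|_{S_\la}$ with $f:S\to S'$ graded and linear. Such a map satisfies $\varphi\circ\iota=\iota'$ exactly when $f(1)=1$. The operators $I^\la_{\la^1,\la^2}$ in \eqref{induced} are non-zero, so it preserves $Y$ exactly when $f(a\cdot_\la b)=f(a)\cdot_\la f(b)$ for all $a,b,\la$. This bijection respects composition, and its inverse is restriction to lowest weight spaces.
\end{proof}

\end{document}
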